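# The spread and uniform domination number of alternating groups of odd degree

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G$ be a finite group and $X\subseteq G\setminus\{1\}$. Call $y\in G$ a *mate* of $X$ if $\langle x,y\rangle=G$ for all $x\in X$. The *spread* $s(G)$ is the largest $m$ such that every $X$ of size at most $m$ has a mate. The *uniform spread* $u(G)\le s(G)$ is the largest $m$ for which these mates can all be taken from one conjugacy class.

The *total domination number* $\gamma_t(G)$ is the least size of a set containing a mate of each non-identity element. The *uniform domination number* $\gamma_u(G)$ is the least size of such a set inside one conjugacy class.

### Previous results

Let $p$ be the least prime divisor of $n$. Brenner and Wiegold [2] introduced spread in 1975 and proved that $s(A_n)=4$ for even $n\ge8$. The odd case has remained open; it is Question 2.8 in Harper's survey [9]. For odd composite $n$, the best bounds I know are
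$$c\,p\log p\le s(A_n)<\binom{2p+1}{3},$$
due to Guralnick and Shalev [7, Propositions 2.4 and 3.1], together with $u(A_n)\ge4$ [4].

Burness and Harper [3, 4] proved that
$$\log_p n\le\gamma_t(A_n)\le\gamma_u(A_n)\le77\log_2n.$$
Question 2.16 of [9] asks whether $\gamma_u(A_n)=O(\log_pn)$.

### New results

A *pattern* is a graph that is either a triangle or two disjoint edges. A *system* is a finite set of patterns on a set of points. A colouring of the points *violates* a pattern if every edge of the pattern is monochromatic. It is *proper* for a system if it violates none of its patterns. Define
$$\beta(k)=\text{the least size of a system with no proper $k$-colouring}.$$
Allowing only triangles gives the Erdős–Hajnal number of 3-uniform hypergraphs (see [1, 5]). We show below that a finite search computes $\beta(k)$, and that
$$k^3/33\le\beta(k)\le(32/27+o(1))k^3 .$$

**Theorem A.** For every odd prime $p$ and all sufficiently large $n$ with least prime divisor $p$,
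$$s(A_n)=u(A_n)=\beta(p)-1.$$

The density of integers with no prime factor below $P$ tends to $0$ as $P\to\infty$. So this exact formula holds for all odd $n$ outside a set of density zero. The next two theorems are uniform in $p$.

**Theorem B.** There is an absolute constant $c>0$ such that $u(A_n)\ge cp^3$ for every odd composite $n$. Hence $s(A_n)$ and $u(A_n)$ both have order of magnitude $p^3$.

**Theorem C.** Fix $\varepsilon>0$. As $n\to\infty$ through odd integers with $n\ge p^{2+\varepsilon}$, we have $s(A_n)\sim u(A_n)\sim\beta(p)-1$.

**Theorem D.** There is an absolute constant $C$ such that $\gamma_u(A_n)\le C\log_pn$ for all $n\ge5$.

Theorem B closes the Guralnick–Shalev gap, and Theorem A answers Question 2.8 for almost all odd $n$. Theorem D answers Question 2.16 in full and gives $\gamma_u(A_n)\le C\gamma_t(A_n)$. I do not obtain a closed form for $\beta(p)$. I also do not treat spread in prime degree, for which see [2, 7].

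### Method

The starting point is the method of Kelsey and Roney-Dougal [11]. To find a mate of $x$, they prescribe its cycle type and position a few points moved by $x$ so that no block system survives. They finish with a Jordan-type theorem on primitive groups.

We do this for about $p^3$ elements at once, and positioning the points becomes a colouring problem. The usual union bound over random $n$-cycles cannot get beyond order $p^2$, since a single 3-cycle fails with probability at least of order $p^{-2}$. The classification of finite simple groups enters our arguments through Jones's theorem in Lemma 3.

## 2. The function $\beta$ and the upper bound

Two distinct pairs of points are edges of a unique pattern, which they *span*. It is violated exactly when both pairs are monochromatic. Giving a point a new colour of its own preserves properness. The *degree* $D(v)$ is the number of patterns of the system containing $v$.

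**Proposition 1.** We have $k^3/33\le\beta(k)\le\binom{2k+1}3<\frac43k^3$ and $\beta(k)\le(\frac{32}{27}+o(1))k^3$. Some system attaining $\beta(k)$ has at most $5k^{3/2}$ points.

*Proof.* The system of all triangles on $2k+1$ points has no proper $k$-colouring.

Next take $k+t+1$ points, where $t=\lceil k/3\rceil$, and split their pairs into $t$ nearly equal groups. Take all patterns spanned by two pairs in the same group. Every $k$-colouring has at least $t+1$ monochromatic pairs, so it violates one of these patterns. Their number is at most
$$(1+o(1))\frac{(8k^2/9)^2}{2k/3}=\Big(\frac{32}{27}+o(1)\Big)k^3.$$

By the Lovász local lemma, a system of maximum degree at most $k^2/(4e)$ has a proper $k$-colouring. So an extremal system has a point of larger degree. Deleting the patterns through that point leaves a system with no proper $(k-1)$-colouring. Hence $\beta(k)\ge\beta(k-1)+k^2/(4e)$. As $\beta(1)=1$, this gives $\beta(k)\ge k^3/(12e)\ge k^3/33$.

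Finally, two points of an extremal system that lie in no common pattern can be identified, and the result is still extremal. So we may assume that the number $N$ of points satisfies $\binom N2\le6\beta(k)<8k^3$. ∎

From now on $n$ is odd and composite unless stated otherwise, and $A_n$ acts on $\Omega$.

**Proposition 2.** If $n\ge625$, then $s(A_n)\le\beta(p)-1$.

*Proof.* Since $p\le\sqrt n$, we have $n\ge5p^{3/2}$, so an extremal system for $\beta(p)$ fits in $\Omega$. Form $X$ by replacing each triangle by a 3-cycle on its points, and each pair of disjoint edges by the corresponding double transposition.

Any $y\in A_n$ has an odd number of cycles, counting fixed points.

- If $y$ has at least five cycles, then $\langle x,y\rangle$ is intransitive for every $x\in X$.
- If $y$ has three cycles, colour the points by their cycles. Since $p\ge3$, some pattern is violated. The corresponding group $\langle x,y\rangle$ is intransitive.
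- If $y$ is an $n$-cycle, colour the points by the $p$ orbits of $y^p$. Some $x\in X$ preserves every colour class, so $\langle x,y\rangle$ is imprimitive.

Thus $X$ has no mate. ∎

## 3. From colourings to generators

For lower bounds on spread we may replace each element of $X$ by a power of prime order. To each $x\in A_n$ of prime order attach a pattern $\tau_x$. If $x$ has odd order, take a triangle inside one of its cycles. If $x$ is an involution, take two of its transpositions. Put $\mathcal H_X=\{\tau_x:x\in X\}$.

A *labelling* is a bijection $f:\Omega\to\mathbb Z_n$. It defines the $n$-cycle $y_f$ that adds $1$ to labels. The nontrivial block systems of $\langle y_f\rangle$ are the partitions $\Pi_d$ by the residue of $f$ modulo $d$, where $d\mid n$ and $1<d<n$.

Call $f$ *proper* for a system if $f\bmod q$ is a proper colouring for every prime $q\mid n$. Call $f$ *exceptional* for $x$ if either

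* **(I)** $x$ maps a part of some $\Pi_d$ onto a different part, or
* **(II)** $\langle x,y_f\rangle$ is a proper primitive subgroup of $A_n$.

If $x$ fixes every part of $\Pi_d$, then $\tau_x$ is violated modulo each prime divisor of $d$. Therefore:
$$\text{if $f$ is proper for $\{\tau_x\}$ and not exceptional for $x$, then }\langle x,y_f\rangle=A_n.\tag{1}$$

**Lemma 3.** Let $n$ be large, let $x\in A_n$ have prime order, and let $f$ be uniformly random. Then (I) has probability $O(1/n)$, and (II) has probability at most $n^{-n/10}$.

*Proof.* Put $b=n/d$, so that $b$ is odd and $3\le b\le n/3$. Given one part of $\Pi_d$, any other specified part is a uniform $b$-subset of the remaining points. So $d$ contributes at most $d^2/\binom{n-b}{b}$ to (I). This is $O(1/n)$ for $b=3$ and uniformly $O(n^{-3})$ for $b\ge5$. Summing gives the first bound.

By Jones [10, Theorem 1.2], a primitive group of composite degree $n$ that contains an $n$-cycle but not $A_n$ lies in a conjugate of some $H=\mathrm{P\Gamma L}_k(r)$, where $n=(r^k-1)/(r-1)$. There are $O(\log n)$ such pairs $(k,r)$, and $|H|\le r^{k^2+1}=e^{O(\log^2n)}$.

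A fixed $n$-cycle has centraliser of order $n$, so it lies in at most $n|H|$ conjugates of $H$. Hence the union $U$ of all these overgroups of the cycle $i\mapsto i+1$ of $\mathbb Z_n$ has size $e^{O(\log^2n)}$. Transporting $x$ by $f$ gives a uniform element of its $S_n$-class. So (II) has probability at most $|U|/|x^{S_n}|$.

By Bochert's theorem [13, Theorem 15.1], every non-identity element of a 2-transitive group of large degree $n$ not containing $A_n$ moves at least $n/4$ points. So we may assume that $x$ moves $m\ge n/4$ points. Its centraliser has order at most $(n-m)!\,m^{m/2}$. Thus
$$|x^{S_n}|\ge m!/m^{m/2}\ge(\sqrt m/e)^m\ge n^{(1/8-o(1))n},$$
which gives the second bound. ∎

The $n$-cycles form two classes in $A_n$, and we need to reach a prescribed one. Call an injection $g:B\to\mathbb Z_n$, with $B\subseteq\Omega$, *sparse* if $g(B)$ contains at most half of each coset of each subgroup of prime order. The same then holds for all nontrivial subgroups.

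**Lemma 4.** Let $g$ be sparse, possibly empty. Let $\mathcal L$ be the set of labellings that extend $g$ and are proper for $\mathcal H_X$. Suppose that $\mathcal L\neq\emptyset$, and that fewer than half of its members are exceptional for some $x\in X$. Then each class of $n$-cycles contains a mate of $X$.

*Proof.* Composing $f$ with an odd permutation $\rho$ of $\mathbb Z_n$ changes the class of $y_f$.

Suppose that $q^2\mid n$ for a prime $q$. Let $\rho$ swap two multiples of $n/q$ outside $g(B)$; these exist by sparseness. This changes no residue modulo a prime divisor of $n$, so it preserves $\mathcal L$. Each class therefore arises from exactly half of $\mathcal L$, and (1) applies.

Suppose that $n$ is squarefree, and take a prime $q\mid n$. By (1), some $y_f$ is a mate. Let $\rho$ be multiplication by a unit that is a primitive root modulo $q$ and is $1$ modulo $n/q$. Then $\rho$ is a product of $n/q$ cycles of length $q-1$, so it is odd. Since $\langle y_{\rho\circ f}\rangle=\langle y_f\rangle$, both classes contain mates. ∎

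### Proof of Theorem A

Fix $p$. Let $X$ consist of fewer than $\beta=\beta(p)$ elements of prime order, and let $V$ be the set of points in the patterns of $\mathcal H_X$. Then $|V|\le4\beta$, and there is a proper colouring $\chi:V\to\{0,\dots,p-1\}$.

Let $R$ be the product of the primes $q\le8\beta$ that divide $n$. It is bounded in terms of $p$. For a uniform labelling $f$, let $E$ be the event that $f(v)\equiv\chi(v)\pmod R$ for all $v\in V$. For large $n$ we have $\mathbb P(E)\ge(2R)^{-4\beta}$. On $E$, the colouring $f\bmod q$ is proper for each prime $q\mid R$, because $q\ge p$.

Now let $q>8\beta$ be a prime divisor of $n$. Condition on $E$ and reveal the labels of a pattern one at a time. Each is uniform among the labels in its class modulo $R$ that have not yet been revealed. A violation modulo $q$ requires two of the points to match the residue of an earlier point. Its probability is therefore at most
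$$\left(\frac{n/(Rq)}{n/R-3}\right)^2\le\frac4{q^2}.$$
The sum over all patterns and all such $q$ is at most $4\beta/(8\beta)=1/2$.

So $f$ is proper with probability at least $\frac12(2R)^{-4\beta}$, which is bounded away from $0$. By Lemma 3, it is exceptional for some $x\in X$ with probability $O(\beta/n)$. For large $n$, Lemma 4 with $g$ empty gives $u(A_n)\ge\beta-1$. Proposition 2 completes the proof. ∎

## 4. Extending partial labellings

In Sections 4 and 5, $p$ is a sufficiently large prime, and $n$ is a composite number whose prime factors are all at least $p$. Write $\omega$ for the number of distinct prime factors of $n$.

Consider a uniformly random bijection between two finite sets. An *atom of size $t$* is an event prescribing the images of $t$ points. It *uses* these points and their images. The conditional estimate in the next lemma follows an argument in [8].

**Lemma 5.** Let $\mathcal A$ be a family of atoms of sizes between $1$ and $4$. Suppose that, for each element of either set, the members of $\mathcal A$ using it have total probability at most $1/32$. Then the event $\mathcal E$ that no member of $\mathcal A$ occurs has positive probability. Moreover, $\mathbb P(\alpha\mid\mathcal E)\le(8/7)^t\,\mathbb P(\alpha)$ for every atom $\alpha$ of size $t$.

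*Proof.* Lu and Székely [12] show that the probability of an atom $\alpha$ does not increase when we condition on the non-occurrence of atoms that use no element used by $\alpha$.

Put $z_\alpha=2\mathbb P(\alpha)$. For $\alpha\in\mathcal A$, the product of $1-z_{\alpha'}$ over the members $\alpha'$ sharing an element with $\alpha$ is at least $1-8/16=1/2$. So the lopsided local lemma [6] applies. It gives $\mathbb P(\mathcal E)>0$. Its inductive statement also says that each $\alpha\in\mathcal A$ has probability at most $z_\alpha$, conditional on the non-occurrence of any subfamily of $\mathcal A$.

Now let $\alpha$ be any atom of size $t$. Write $\mathcal E=\mathcal E_1\cap\mathcal E_2$, where $\mathcal E_1$ concerns the members sharing an element with $\alpha$, and $\mathcal E_2$ concerns the rest. Then
$$\mathbb P(\alpha\mid\mathcal E)\le\frac{\mathbb P(\alpha\mid\mathcal E_2)}{\mathbb P(\mathcal E_1\mid\mathcal E_2)}\le(16/15)^{2t}\,\mathbb P(\alpha)\le(8/7)^t\,\mathbb P(\alpha).\qquad∎$$

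Let $\mathcal H$ be a system on $\Omega$, and let $g:B\to\mathbb Z_n$. A pattern $\tau\in\mathcal H$ not contained in $B$ is *active* if it has an edge inside $B$ whose two labels agree modulo some prime divisor of $n$. Put
$$w(\tau)=\begin{cases}0&\text{if $\tau$ is contained in $B$},\\ 2\omega/p&\text{if $\tau$ is active},\\ 4\omega/p^2&\text{otherwise.}\end{cases}$$
Call $g$ a *seed* for $\mathcal H$ if it is a sparse injection, $|B|\le n^{2/3}$, and:

* **(S1)** no pattern of $\mathcal H$ inside $B$ is violated modulo a prime divisor of $n$;
* **(S2)** $\sum_{\tau\ni v}w(\tau)\le1/32$ for each $v\notin B$;
* **(S3)** $\sum_\tau w(\tau)\le n/(128p)$.

**Proposition 6.** A system with a seed has a proper labelling. If $|X|\le2p^3$ and $\mathcal H_X$ has a seed, then each class of $n$-cycles contains a mate of $X$.

*Proof.* Let $f$ be a uniform labelling extending the seed $g$. For each pattern $\tau$ not contained in $B$ and each prime $q\mid n$, put into $\mathcal A$ all assignments to the points of $\tau$ outside $B$ that violate $\tau$ modulo $q$. By (S1), $\mathcal E$ is the event that $f$ is proper.

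Given at most three other labels, a point outside $B$ has a prescribed residue modulo $q$ with probability at most $2/p$. An active pattern requires at least one such congruence. An inactive pattern with an edge inside $B$ cannot be violated. Any other inactive pattern requires two such congruences. So the atoms arising from $\tau$ have total probability at most $w(\tau)$, and (S2) gives the hypothesis of Lemma 5 for points.

A point outside $B$ receives a given label $\ell$ with probability at most $2/n$. Given this, an inactive pattern through the point still requires at least one congruence. So the atoms arising from $\tau$ that use $\ell$ have total probability at most $4\cdot\frac2n\cdot\frac p2\,w(\tau)$. Now (S3) gives the hypothesis for labels. Hence $\mathbb P(\mathcal E)>0$.

By Lemma 4, it remains to show that, given $\mathcal E$, the labelling is exceptional for a fixed $x$ with probability $o(p^{-3})$.

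For (I), fix $d$ and distinct residues $i,i'$ modulo $d$. Both $d$ and $b=n/d$ are at least $p$. Reveal part $i$ of $\Pi_d$. The points of part $i'$ outside $B$ then form a uniform $b'$-subset of a set of at least $n/2$ points, and $b/2\le b'\le b$ by sparseness. So $x$ maps part $i$ onto part $i'$ with probability at most $(2b'/n)^{b'}\le(2/d)^{b/2}$.

This event is a disjoint union of atoms of size at most $2b$. Given $\mathcal E$, its probability is therefore at most $(8/7)^{2b}(2/d)^{b/2}\le d^{-p/4}$. Summing over $d,i,i'$ gives at most $\sum_{d\ge p}d^{2-p/4}=o(p^{-3})$.

For (II), Lemmas 3 and 5 give the bound $(8/7)^n\,n^{|B|}\,n^{-n/10}=o(p^{-3})$. ∎

The next lemma lets us assume that $\omega\le7$.

**Lemma 7.** Let $m\le2p^3$. Suppose that every system of at most $m$ patterns has a seed whenever the number of points is a product of four primes $\ge p$, not necessarily distinct. Then the same holds on $n$ points whenever $\omega\ge8$.

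*Proof.* The set $V$ of points in the patterns has size at most $8p^3\le p^4\le\sqrt n$. Let $n_1,n_2$ be the products of two disjoint sets of four prime divisors of $n$. Adding isolated points and applying Proposition 6, we obtain injections $V\to\mathbb Z_{n_i}$ that are proper modulo each prime dividing $n_i$. For each remaining prime $q\mid n$, the case of $q^4$ points gives a proper colouring $V\to\mathbb Z_q$.

Combine these maps into $g:V\to\mathbb Z_n$ by the Chinese remainder theorem. The labels of any two points differ modulo at least two primes. So no coset of a subgroup of prime order contains two labels. Since all weights are zero, $g$ is a seed. ∎

### Proof of Theorem B

Let $\omega\le7$ and $|\mathcal H|\le p^3/4000$. Let $B$ be the set of points of degree greater than $p^2/896$. Then $|B|<p$. Label $B$ by distinct integers in $[0,p)$.

These labels are distinct modulo every prime divisor of $n$. So (S1) holds and no pattern is active. A coset of a subgroup of prime order $r$ lies in one residue class modulo any prime dividing $n/r$, so the map is sparse. Every weight is at most $28/p^2$. This gives (S2), and also (S3) because $n\ge p^2$.

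By Lemma 7 and Proposition 6, $u(A_n)\ge\lfloor p^3/4000\rfloor$ for all large $p$, whatever the value of $\omega$. For bounded $p$, use $u(A_n)\ge4$ [4]. ∎

## 5. Proof of Theorem C

We first trade spare patterns for spare colours. Repairing a colouring with reserved colours is an idea used by Alon [1].

**Lemma 8.** Let $\mathcal K$ be a system on $W$, let $F$ be a set of pairs in $W$, and let $t$ be an integer with $1\le t\le|W|$. Suppose that
$$|\mathcal K|+(|F|+4t|W|)^2/t<\beta(p).$$
Then $\mathcal K$ has a proper colouring with at most $p-t$ colours in which no pair of $F$ is monochromatic.

*Proof.* Add $2t$ new points. Let $F'$ consist of $F$ and all pairs containing a new point, so that $|F'|\le|F|+4t|W|$. Split $F'$ into $t$ nearly equal groups, and add all patterns spanned by two pairs in one group. This adds at most $|F'|^2/t$ patterns, so there is still a proper $p$-colouring.

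In this colouring at most $t$ pairs of $F'$ are monochromatic. Give one point of each such pair a colour of its own. We now use at most $p+t$ colours, and the new points have $2t$ distinct colours that do not occur on $W$. ∎

**Proposition 9.** Fix $\varepsilon,\eta\in(0,1)$. If $p$ is large, $n\ge p^{2+\varepsilon}$ and $\omega\le7$, then every system $\mathcal H$ on $\Omega$ with $|\mathcal H|\le\beta(p)-\eta p^3$ has a seed.

With Lemma 7 and Proposition 6, this gives $u(A_n)\ge\lfloor\beta(p)-\eta p^3\rfloor$ whenever $p$ is large and $n\ge p^{2+\varepsilon}$. Theorem C then follows from Propositions 1 and 2, with Theorem A covering bounded $p$.

*Proof of Proposition 9.* Let $\delta>0$ be a sufficiently small multiple of $\eta$. The degrees sum to at most $8p^3$. So for some $a=\varepsilon\,100^{-i}$ with $2\le i\le1+\lceil8/\delta\rceil$, the points with $p^{2-100a}<D(v)\le p^{2-a}$ have total degree at most $\delta p^3$. There are finitely many possible values of $a$, so we treat $a$ as fixed. Put
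$$L=\{v:D(v)>p^{2-a}\},\qquad B_0=\{v:D(v)>p^{2-100a}\},$$
$$N=\lceil p^{1+a}\rceil,\qquad j=\lceil\delta p^{1-2a}\rceil,\qquad\theta=p^{-1+3a}.$$
Then $|L|\le8N$ and $|B_0|\le8p^{1.01}$.

**Step 1: a random colouring of $B_0$.** We construct a random colouring of $B_0$ with at most $p-2j$ colours that is proper for the patterns of $\mathcal H$ inside $B_0$. Any given pair will be monochromatic with probability $O(\theta)$. Any two distinct pairs will both be monochromatic with probability $O(\theta^2)$.

Let $W=L\sqcup\{1,\dots,N\}$. Let $h:B_0\to W$ fix $L$ pointwise and send the other points independently and uniformly to $\{1,\dots,N\}$. Treat each pattern $\tau\in\mathcal H$ inside $B_0$ as follows.

- If $h$ is injective on $\tau$, put $h(\tau)$ into a system $\mathcal K$.
- If $h$ is constant on every edge of $\tau$, call $\tau$ *collapsed*.
- Otherwise, choose an edge on which $h$ is not constant and put its image into a set $F$.

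For any pattern, $h$ is non-injective with probability at most $6/N$, and collapses it with probability at most $N^{-2}$. Only the at most $\delta p^3$ patterns of $\mathcal H$ meeting $B_0\setminus L$ are at risk. So with probability at least $1/2$ we have $|F|\le24\delta p^{2-a}$ and at most $4j$ collapsed patterns. Condition $h$ on this event.

For each such $h$, let $\mathcal C$ be the set of $(p-6j)$-colourings of $W$ that are proper for $\mathcal K$ and have no monochromatic pair in $F$. Let $\nu_1$ be any probability measure on the pairs in $W$, and $\nu_2$ any probability measure on the patterns on $W$. We claim that some $\phi\in\mathcal C$ satisfies
$$\nu_1(\text{monochromatic pairs})\le\theta,\qquad\nu_2(\text{violated patterns})\le\theta^2.\tag{2}$$

Independently sample $\lceil\delta p^{2-a}\rceil$ pairs from $\nu_1$ and $\lceil\delta p^3\rceil$ patterns from $\nu_2$. Say that a colouring *survives* if no sampled pair is monochromatic and no sampled pattern is violated. A colouring that fails (2) survives with probability at most $\exp(-\delta p^{1+2a})$. There are at most $p^{9N}$ colourings. So for some sample, every survivor satisfies (2).

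Add this sample to $F$ and $\mathcal K$, and apply Lemma 8 with $t=6j$. The left side of its hypothesis is at most $|\mathcal H|+O(\delta p^3)$, with an absolute implied constant. This is less than $\beta(p)$ by the choice of $\delta$. The claim follows.

Now consider the game in which one player chooses $\phi\in\mathcal C$ and the other chooses a pair or a pattern. The first player pays $\theta^{-1}$ for a monochromatic pair, $\theta^{-2}$ for a violated pattern, and otherwise nothing. By (2) and the minimax theorem, there is a random $\phi\in\mathcal C$ under which each pair is monochromatic with probability at most $\theta$, and each pattern is violated with probability at most $\theta^2$.

Take $\phi\circ h$, and give one point of each collapsed pattern a colour of its own. The result is proper and uses at most $p-2j$ colours. Averaging over $h$, a given pair is monochromatic with probability at most $\theta+2/N$. Two given pairs are both monochromatic with probability at most $\theta^2+12\theta/N+2/N^2$. Since $1/N\le\theta$, Step 1 is complete.

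**Step 2: labelling $B_0$.** For each prime $q\mid n$, take an independent copy $\chi_q$ of this colouring, with integer values in $[0,p-2j)$. Given these, choose the labels $g(v)\in\mathbb Z_n$ for $v\in B_0$ independently and uniformly, subject to $g(v)\equiv\chi_q(v)\pmod q$ for all $q$.

Call a pair of labelled points *bad* if its labels agree modulo some prime $q\mid n$. Call it a *collision* if its labels are equal. A given pair is bad with probability $O(\theta)$, and two given pairs are both bad with probability $O(\theta^2)$. A given pair is a collision with probability $O(\theta^2)$. If $\omega\ge2$, this follows by independence. If $n$ is a power of $q$, the random lift supplies a further factor of at most $1/q\le\theta$.

For a pair $\pi\subseteq B_0$, let $G_\pi$ be the graph of pairs $\pi'\subseteq\Omega\setminus B_0$ such that $\pi$ and $\pi'$ span a pattern of $\mathcal H$. Call $\pi$ *heavy* if $G_\pi$ has more than $p^{3/2}$ edges, and *light* otherwise. There are $O(p^{3/2})$ heavy pairs.

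For light $\pi$, orient each edge of $G_\pi$ towards an endpoint of larger or equal degree in $G_\pi$. A point of out-degree $t$ then has $t$ neighbours of degree at least $t$. So every out-degree $d_\pi(v)$ is at most $2p^{3/4}$. For $v\notin B_0$, put
$$Y_v=\sum_{\pi\text{ light and bad}}d_\pi(v).$$
Since $\sum_\pi d_\pi(v)\le D(v)\le p^{2-100a}$,
$$\mathbb E\sum_{v\notin B_0}Y_v^2=O\Big(\sum_{v\notin B_0}\big(\theta^2D(v)^2+\theta p^{3/4}D(v)\big)\Big)=O(p^{3-94a}).$$

Let $\mathcal H_0$ be the set of patterns of $\mathcal H$ with a bad edge inside $B_0$. By Markov's inequality, we can fix an outcome in which:

- $\sum Y_v^2=O(p^{3-94a})$ and $|\mathcal H_0|=O(p^{2+3a})$;
- there are $O(p^{1/2+3a})$ bad heavy pairs;
- there are $O(p^{1.1})$ bad pairs and $O(p^{0.1})$ collisions.

**Step 3: labelling the overloaded points.** Let $B_1$ be the set of points outside $B_0$ that lie in more than $p/1000$ patterns of $\mathcal H_0$. Then $|B_1|=O(p^{1+3a})$, so $O(p^{3-97a})$ patterns meet $B_1$.

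Label $B_1$ as in Step 2, but with all residues $\chi_q(v)$ independent and uniform in $[p-2j,p-j)$. No pair joining $B_0$ to $B_1$ is bad. Since $1/j\le\theta$, the probability estimates of Step 2 hold inside $B_1$. Let $\mathcal H_1$ be the set of patterns of $\mathcal H$ with a bad edge inside $B_1$. Then $\mathbb E|\mathcal H_1|=O(p^{2-94a})$.

A pattern inside $B_0\cup B_1$ that is violated modulo some prime $q\mid n$ is of one of three kinds.

1. It lies inside $B_1$. The expected number of these is $O(p^{3-97a}\theta^2)=O(p^{1-91a})$.
2. It consists of a bad light pair in $B_0$ and a pair in $B_1$. The number of candidates is at most
$$\sum_{v\in B_1}Y_v\le\Big(|B_1|\sum_vY_v^2\Big)^{1/2}=O(p^{2-45a}).$$
So the expected number violated is $O(p^{1-42a})$.
3. It contains a bad heavy pair.

Fix an outcome in which $|\mathcal H_1|=O(p^{2-94a})$, there are $O(p^{1-42a})$ violations of the first two kinds, and $B_1$ contains $O(p^{1.1})$ bad pairs and $O(p^{0.1})$ collisions.

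**Step 4: repair.** Form a set $Z$ by taking one point from each collision, from each bad heavy pair, and from each violated pattern of the first two kinds. Add all points that lie in more than $p/1000$ patterns of $\mathcal H_1$. Then $|Z|=O(p^{1-42a})$, so $|Z|\le j$.

Label or relabel $Z$ with distinct integers in $[p-j,p)$, and put $B=B_0\cup B_1\cup Z$. No bad pair now meets $Z$. So $g$ is injective on $B$, and (S1) holds. Also $|B|=O(p^{1.01})\le n^{2/3}$.

There are $O(p^{1.1})$ bad pairs, so each residue class modulo a prime divisor of $n$ contains $O(p^{0.55})$ labels. A coset of a subgroup of prime order has at least $p$ elements and lies in such a class. Hence $g$ is sparse.

Every active pattern lies in $\mathcal H_0\cup\mathcal H_1$. So for $v\notin B$,
$$\sum_{\tau\ni v}w(\tau)\le\frac{2p}{1000}\cdot\frac{14}p+28p^{-100a}<\frac1{32}.$$
Finally, $\sum_\tau w(\tau)=O(p^{1+3a})$, whereas $n/p\ge p^{1+\varepsilon}$. Thus (S2) and (S3) hold, and $g$ is a seed. ∎

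## 6. Proof of Theorem D

Let $p$ again be the least prime divisor of $n$. By [3, 4], $\gamma_u(A_n)\le77\log_2n$ for all $n\ge5$, and $\gamma_u(A_n)=2$ for primes $n\ge13$. So we may assume that $n$ is odd, composite and large. We use the union bound of [3], with a failure estimate that decays in both $p$ and the size of the support.

Let $x\in A_n$ have prime order and move $m$ points. Let $Q(x)$ be the probability that $\langle x,y_f\rangle\ne A_n$ for a uniform labelling $f$. We show that, for a sufficiently large absolute constant $S\ge480$,
$$Q(x)\le p^{-m/S}.\tag{3}$$

By (1) and Lemma 3, summing over the primes $q\mid n$,
$$Q(x)\le\sum_{q}\Big(\frac{n/q}{n-3}\Big)^2+O(1/n)\le\frac{1+o(1)}{2(p-1)}+O(1/n)\le\frac1p.$$
This proves (3) for $m\le S$.

Now let $m>S$, and let $P_d$ be the probability that $x$ preserves $\Pi_d$. If it does, it induces a permutation $\sigma$ of the residues modulo $d$.

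*Suppose that $d\ge e^{12}$.* Each part has at least three points, so $\sigma$ moves at most $m/3$ residues. This leaves at most $d^{m/3}$ choices for $\sigma$. Given $\sigma$, the residues on the support of $x$ are determined by one residue on each of its at most $m/2$ nontrivial cycles. Each assignment of residues to the support has probability at most $(n/d)^m(n-m)!/n!\le(e/d)^m$. Hence
$$P_d\le(e\,d^{-1/6})^m\le d^{-m/12}.$$

*Suppose that $d<e^{12}$.* Choose $t=\lfloor m/6\rfloor$ disjoint pairs $(v,v^x)$ in the support, and reveal their labels in turn. For fixed $\sigma$, each second point has the required residue with probability at most $(n/d)/(n-2t)\le1/2$. Hence $P_d\le d!\,2^{-t}\le e^{-m/10}\le d^{-m/120}$, provided $S$ is large enough.

Therefore
$$Q(x)\le\sum_{d\ge p}d^{-m/120}+n^{-n/10}\le p^{-m/240},$$
which proves (3).

The element $x$ commutes with an odd permutation. Indeed, either it has a 2-cycle or, since $n$ is odd and composite, it has two cycles of the same odd length (possibly $1$). So the failure probability equals $Q(x)$ on each of the two classes of $n$-cycles.

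Choose $k=\lceil2S\log_pn\rceil$ independent uniform elements from one of these classes. At most $n^m$ permutations move exactly $m$ points. So the probability that some element of prime order has no mate among the chosen elements is at most
$$\sum_{m\ge3}n^mp^{-mk/S}\le\sum_{m\ge3}n^{-m}<1.$$
Every non-identity element has a power of prime order, so $\gamma_u(A_n)\le k$. ∎

## References

1. N. Alon, *Hypergraphs with high chromatic number*, Graphs Combin. 1 (1985).
2. J. L. Brenner and J. Wiegold, *Two-generator groups I*, Michigan Math. J. 22 (1975).
3. T. C. Burness and S. Harper, *On the uniform domination number of a finite simple group*, Trans. Amer. Math. Soc. 372 (2019); arXiv:1710.07113.
4. T. C. Burness and S. Harper, *Finite groups, 2-generation and the uniform domination number*, Israel J. Math. 239 (2020); arXiv:1810.12076.
5. D. Cherkashin, *On the Erdős–Hajnal problem in the case of 3-graphs*, arXiv:1905.02893.
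6. P. Erdős and J. Spencer, *Lopsided Lovász local lemma and Latin transversals*, Discrete Appl. Math. 30 (1991).
7. R. M. Guralnick and A. Shalev, *On the spread of finite simple groups*, Combinatorica 23 (2003), 73–87.
8. B. Haeupler, B. Saha and A. Srinivasan, *New constructive aspects of the Lovász local lemma*, J. ACM 58 (2011).
9. S. Harper, *The spread of finite and infinite groups*, arXiv:2210.09635.
10. G. A. Jones, *Primitive permutation groups containing a cycle*, Bull. Aust. Math. Soc. 89 (2014); arXiv:1209.5169.
11. V. Kelsey and C. M. Roney-Dougal, *Maximal cocliques in the generating graphs of the alternating and symmetric groups*, arXiv preprint (2020).
12. L. Lu and L. Székely, *Using Lovász Local Lemma in the space of random injections*, Electron. J. Combin. 14 (2007), R63.
13. H. Wielandt, *Finite Permutation Groups*, Academic Press, 1964.
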